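\documentclass[english]{article}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{geometry,babel}
\usepackage{mathtools,amsmath,amsthm,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Var}{\mathtt{V}}
\newcommand{\agt}{\mathtt{agt}}
\newcommand{\obj}{\mathtt{obj}}
\newcommand{\ext}[1]{\llbracket #1\rrbracket_w^{I,v}}
\newcommand{\df}[1]{\textbf{\textit{#1}}}

\begin{document}
\title{A Short Proof of the Canonical Class Theorem\\ for Term-Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Many completeness proofs for constant-domain modal logics use three infinite constructions: one makes a set maximal, one gives it witnesses, and one gives it successors. Liberman, Achen and Rendsvig take this route to their Canonical Class Theorem, which says that every normal term-modal logic is strongly complete for its class of canonical models. As printed, the theorem is false: Sawasaki has shown that the axioms are too weak for non-rigid terms.

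This paper gives a short, self-contained proof of the theorem for every logic of which it is true, with the canonical class unchanged. These logics are shown to be exactly those containing one instantiation schema. Without constants and function symbols, they are all normal logics. A single recursion with one kind of step replaces the three constructions, and no separate Lindenbaum, witnessing or existence lemma is needed.
\end{abstract}

\section{Introduction}

Completeness proofs for constant-domain modal logics usually build worlds twice. A first world is obtained by adding fresh variables as witnesses and applying Lindenbaum's lemma. Its successors must use the same variables, none of which is fresh any longer. They are therefore built by a further construction, which appeals to the Barcan Formula at each stage \cite{HC}.

\textit{Term-modal logic} \cite{FTV} indexes modal operators by first-order terms, so that one can quantify over those who know. Liberman, Achen and Rendsvig \cite{LAR} base a framework for epistemic planning on a two-sorted version with identity and non-rigid terms. Their main theorem, the \textit{Canonical Class Theorem}, asserts the strong completeness of every normal term-modal logic for its canonical class. The argument follows the pattern above. It has five lemmas (Lindenbaum, Witnessed, Uniformity, Existence and Truth), with the details of the last two left to \cite{Achen}.

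The assertion needs a correction. Sawasaki \cite{Saw24,Saw25} showed that the smallest normal logic does not prove the valid formula $x=c\to(P(x)\to P(c))$. That logic is thus complete for no class of models, and the unrestricted statement has no proof.

This paper makes two contributions. The first is to determine where the theorem holds: a normal logic is strongly complete for its canonical class if, and only if, it allows terms to be instantiated outside the scope of modal operators. The hypothesis is necessary, so no true case of the original statement is lost.

The second is a shorter proof. Start with a formula outside a suitable theory, and keep adding instances of universal formulas to it as disjuncts, as long as it stays outside. This one step produces both witnesses and maximality, the latter being the case of a vacuous quantifier. The recursion involves no modal reasoning, and it serves for the first world and for all successors. It builds on ideas of Rasiowa and Sikorski \cite{RS} and Thomason \cite{Thomason}, but no result of these papers or of \cite{LAR} is assumed.

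Section \ref{sec:example} illustrates the missing principle. Section \ref{sec:language} fixes the language and its models, and Section \ref{sec:meta} states the results. Section \ref{sec:related} compares the proof with earlier ones, and Section \ref{sec:final} concludes. The proofs are in Appendix \ref{app}, with the completeness argument in Section \ref{app:completeness}.

\section{An Example}\label{sec:example}

Let the constant $c$ name the guard on duty. In world $w$ the guard is agent $\alpha$, and in world $w'$ it is a different agent $\beta$. Suppose that $\alpha$ cannot tell $w$ from $w'$, and let the variable $x$ denote $\alpha$.

At $w$, both $x=c$ and $K_x(x=x)$ hold, but $K_x(x=c)$ fails. Hence $c$ may not replace $x$ in the formula governed by an operator. It may replace $x$ in an atom evaluated at $w$. It may also replace $x$ \textit{as a subscript}: at $w$, the formulas $K_x\varphi$ and $K_c\varphi$ both say that $\alpha$ knows $\varphi$. The axioms of \cite{LAR} block all three replacements. Completeness requires that the last two be allowed.

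\section{Language and Models}\label{sec:language}

The definitions are those of \cite{LAR}, read as in \cite{Saw24}.

\begin{defn}
A \df{signature} has a set $\Var$ of variables, with countably infinitely many of each of the types $\agt$ and $\obj$, and countable sets of constants, function symbols and relation symbols, the last including $=$. Constants and function values have type $\agt$ or $\obj$. Each argument place accepts one type or both, and the places of $=$ accept both. \df{Terms} are formed as usual. The \df{language} $\Lang$ is given by
\[
\varphi\Coloneqq r(t_1,\dots,t_n)\mid\neg\varphi\mid\varphi\wedge\varphi\mid K_t\varphi\mid\forall x\varphi,
\]
where the subscript $t$ has type $\agt$.
\end{defn}

The variables of $t$ are free in $K_t\varphi$. Other connectives and $\exists$ are abbreviations, $\top$ is a tautology without free variables, and $\bot$ is $\neg\top$. For $t$ of the type of $x$, the formula $\varphi(t/x)$ results from putting $t$ for the free occurrences of $x$, including those in subscripts. Bound variables are renamed where needed to avoid capture.

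\begin{defn}
A \df{frame} $(D,W,R)$ consists of a disjoint union $D=D_\agt\,\dot\cup\,D_\obj$ of non-empty sets, a non-empty set $W$, and a relation $R_\alpha\subseteq W\times W$ for each $\alpha\in D_\agt$. A \df{model} $M=(D,W,R,I)$ adds, for each $w\in W$, a type-respecting interpretation $I(\cdot,w)$ of the constants, function symbols and relation symbols over $D$, with $=$ interpreted as identity. A \df{valuation} is a type-respecting map $v:\Var\to D$.
\end{defn}

The extension $\ext{t}$ of a term is computed from $I(\cdot,w)$ and $v$. Satisfaction has the classical clauses for atoms, connectives and quantifiers, and
\[
M,w\vDash_v K_t\varphi\quad\text{iff}\quad M,u\vDash_v\varphi\text{ for all }u\in R_{\ext{t}}(w).
\]

\begin{remark}
Function symbols denote total functions, as in \cite{Saw24}. Partial ones are admitted in \cite{LAR}, but no semantics is given there for undefined terms. The canonical models will turn out to be total, so the completeness proof does not depend on this choice.
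\end{remark}

\section{Axiomatic Systems and Metatheory}\label{sec:meta}

\subsection{Axiom System and Normality}

\begin{table}[ht]
\centering
\begin{tabular}{ll@{\qquad}ll}
\hline
 & all propositional tautologies & K & $K_t(\varphi\to\psi)\to(K_t\varphi\to K_t\psi)$\\
UE & $\forall x\varphi\to\varphi(y/x)$ & BF & $\forall xK_t\varphi\to K_t\forall x\varphi$, for $x$ not in $t$\\
Id & $t=t$ & KNI & $x\neq y\to K_t(x\neq y)$\\
PS & $x=y\to(\varphi(x/z)\to\varphi(y/z))$ & MP & from $\varphi$ and $\varphi\to\psi$, infer $\psi$\\
$\exists$Id & $c=c\to\exists x(x=c)$ & KG & from $\varphi$, infer $K_t\varphi$\\
DD & $x\neq y$, for $x,y$ of different types & UG & from $\varphi\to\psi$, infer $\varphi\to\forall x\psi$,\\
 & & & for $x$ not free in $\varphi$\\
\hline
\end{tabular}
\caption{\label{tab:axioms}The system of \cite{LAR}. Here $x,y,z$ are variables and $t$ is a term. In $\exists$Id, $c$ is a constant of the type of $x$.}
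\end{table}

\begin{defn}
A \df{normal term-modal logic} is a set $\Lambda\subseteq\Lang$ that includes the axioms of Table \ref{tab:axioms} and is closed under its rules. The smallest is $\mathsf{K}$. Write $\Gamma\vdash_\Lambda\varphi$ if $(\gamma\to\varphi)\in\Lambda$ for some finite conjunction $\gamma$ of members of $\Gamma$.

The logic $\Lambda$ is \df{strongly complete} for a class of models if, whenever $\Gamma\nvdash_\Lambda\varphi$, some model in the class has a world and a valuation satisfying $\Gamma$ but not $\varphi$. It is \df{complete} for the class if this holds for $\Gamma=\emptyset$.
\end{defn}

The two legitimate replacements of Section \ref{sec:example} are covered by one schema.

\begin{defn}
A variable $x$ is \df{exposed} in $\varphi$ if no free occurrence of $x$ in $\varphi$ lies in the body $\psi$ of a subformula $K_s\psi$. \df{Term Elimination} is the schema
\[
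\forall x\varphi\to\varphi(t/x),\qquad\text{for $x$ exposed in $\varphi$.}\tag{TE}
\]
\end{defn}

Thus $x$ is exposed in $P(x)\wedge K_{f(x)}P(y)$, but in neither $K_yP(x)$ nor $K_yK_xP(y)$. Let $\mathsf{K}+\mathrm{TE}$ be the smallest normal logic containing all instances of TE.

\begin{prop}[Soundness]\label{prop:sound}
Every formula of $\mathsf{K}+\mathrm{TE}$ is valid on all frames.
\end{prop}

\subsection{Canonical Class Theorem and Completeness}

The \textit{canonical class} of $\Lambda$ is that of \cite{LAR}, recalled in Definition \ref{def:canonical}. The worlds of one of its members are all the witness-bearing maximal consistent sets that agree with a given one on identities between variables.

\begin{thm}[Canonical Class Theorem]\label{thm:main}
For a normal term-modal logic $\Lambda$, the following are equivalent.
\begin{enumerate}
\item $\Lambda$ contains all instances of \textup{TE}.
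\item The canonical class of $\Lambda$ consists of models, and $\Lambda$ is strongly complete for it.
\item $\Lambda$ is complete for some class of models.
\end{enumerate}
\end{thm}

Item 2 is what \cite{LAR} claims for every normal logic. The theorem gives corrected versions of the usual frame completeness results. Recall the schemata
\[
\begin{array}{ll@{\qquad}ll}
\mathrm{T} & \forall x(K_x\varphi\to\varphi) & \mathrm{4} & \forall x(K_x\varphi\to K_xK_x\varphi)\\
\mathrm{D} & \forall x\neg K_x\bot & \mathrm{5} & \forall x(\neg K_x\varphi\to K_x\neg K_x\varphi).
\end{array}
\]

\begin{cor}[Completeness]\label{cor:frames}
$\mathsf{K}+\mathrm{TE}$ is sound and strongly complete for the class of all frames. Its extension by any selection of \textup{T, D, 4, 5} is sound and strongly complete for the frames whose relations are, correspondingly, reflexive, serial, transitive, Euclidean.
\end{cor}

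\subsection{The Need for Term Elimination}

\begin{prop}\label{prop:need}
Let $t$ be a term other than a variable, and let $x$ be a variable of the same type that does not occur in $t$.
\begin{enumerate}
\item $\mathsf{K}$ does not contain the valid formula $x=t\to t=x$.
\item Let $t$ have type $\agt$. Extend $\mathsf{K}$ by only those instances of \textup{TE} in which no substitution is made in a subscript. The resulting logic does not contain the valid formula $x=t\to(K_t\bot\to K_x\bot)$.
\end{enumerate}
\end{prop}

When all terms are variables, TE is a special case of UE. Theorem \ref{thm:main} and Proposition \ref{prop:need} therefore settle the original statement for each signature.

\begin{cor}
Item 2 of Theorem \ref{thm:main} holds for all normal logics over a signature if, and only if, the signature has no constants and no function symbols.
\end{cor}

\section{Related Work}\label{sec:related}

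\subsection{Constant-Domain Completeness}

The argument of \cite{LAR,Achen} adapts that of Hughes and Cresswell \cite{HC}. It uses one enumeration for Lindenbaum's lemma, one for fresh witnesses, and one inside the Existence Lemma. Each comes with a proof that consistency is preserved. Here Lemma \ref{lem:separation} replaces all three. Fresh variables and BF are needed only to check its hypothesis, which takes a few lines in each case (Lemma \ref{lem:theories}).

The closest earlier method is that of $\omega$-complete sets, due to Thomason \cite{Thomason} and presented by Garson \cite{Garson}. Goldblatt \cite{Goldblatt} works more generally with theories closed under infinitary rules, and Tanaka and Ono \cite{TO} give an algebraic version. Two ideas are taken from this tradition. The statement of Lemma \ref{lem:separation} is a syntactic form of the Rasiowa--Sikorski lemma \cite{RS}. The observation that BF carries $\omega$-completeness through a modal operator, Lemma \ref{lem:theories}(2), goes back to Thomason.

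The saving over that method is smaller than the saving over \cite{LAR}, and it lies in how worlds are built. In the usual presentation, one checks that the starting set of a successor is consistent and proves that $\omega$-completeness survives finite extensions. One then grows a chain of sets by two kinds of step, deciding a formula and adding a witness. Here the theory stays fixed and only one formula grows. There is no deciding step and no final extension to a maximal set. Consistency is immediate, because the formula is chosen to stay outside the theory.

\subsection{Term-Modal Logic and Non-Rigid Terms}

The incompleteness of $\mathsf{K}$ is Sawasaki's discovery \cite{Saw24}, extended to stronger logics in \cite{Saw25}. It is shown there by a non-standard semantics. Proposition \ref{prop:need} instead erases subformulas, and it applies to every signature with a non-variable term.

Restricting substitution in modal contexts is an old remedy. Fagin \textit{et al.}\ \cite{FHMV} allow arbitrary terms to be substituted in formulas without modal operators. By Proposition \ref{prop:need}(2), such instantiation is not enough once operators have terms as subscripts. For a quantifier-free logic with assignment operators, Wang and Seligman \cite{WS} have axioms replacing equals in atoms and in subscripts. Both replacements follow from TE, as does the existence of a value for each term. We know of no earlier proof of a corrected Canonical Class Theorem.

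\section{Final Remarks}\label{sec:final}

Two points concern the reach of the argument.
\begin{enumerate}
\item \textit{Ordinary modal operators.} With types, DD and subscripts erased, Appendix \ref{app} proves soundness and strong completeness for constant-domain first-order modal logic with identity and non-rigid terms. Sawasaki \cite{Saw24} asks for such a Hilbert system with a detailed proof.
\item \textit{Dynamics.} The completeness argument for the dynamic logics of \cite{LAR} reduces to the static case, so its base should be $\mathsf{K}+\mathrm{TE}$. The reduction axioms themselves have not been examined here.
\end{enumerate}

\appendix

\section{Proof Appendix}\label{app}

\subsection{Soundness}

If $t$ is a variable, or if $x$ is exposed in $\varphi$, then
\begin{equation}\label{eq:subst}
M,w\vDash_v\varphi(t/x)\quad\text{iff}\quad M,w\vDash_{v[x\mapsto\ext{t}]}\varphi.
\end{equation}
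To see this, rename bound variables away from $x$ and $t$, and use induction on $\varphi$. The clauses for atoms, connectives and quantifiers keep $w$ fixed, and are treated as in first-order logic. For $K_s\psi$, the subscript is evaluated at $w$, so both sides refer to the same successors. If $x$ is exposed, it is not free in $\psi$ and nothing else changes. If $t$ is a variable, it has the same value at each successor, and the induction hypothesis applies there.

\begin{proof}[Proof of Proposition \ref{prop:sound}]
UE, PS and TE are valid by (\ref{eq:subst}). Id and $\exists$Id hold because terms denote, DD because the two domains are disjoint, and KNI because valuations do not depend on worlds. K holds for any relation. Both sides of BF say that $\varphi$ holds at every successor for every value of $x$, as the successors do not depend on $x$. The rules preserve validity on any frame.
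\end{proof}

\subsection{Completeness}\label{app:completeness}

We use some elementary facts about normal logics. By UE and UG, such a logic is closed under generalization and under substitution of variables for free variables, and it contains
\begin{equation}\label{eq:dist}
\forall x(\chi\vee\psi)\to\chi\vee\forall x\psi,\qquad\text{for $x$ not free in $\chi$.}
\end{equation}
Provable equivalents are interchangeable, under operators by K and KG. Hence formulas that differ only in their bound variables are provably equivalent, and we rename bound variables freely. It follows that a normal logic is closed under injective, type-preserving renamings of all variables.

\subsubsection{Canonical Worlds}

Fix a normal logic $\Lambda\subseteq\Lang$. Let $\Var^+$ add countably infinitely many variables of each type to $\Var$, and let $\Lang^+$ be the resulting language. Consistency in $\Lang^+$ refers to $\Lambda^+$, the smallest normal logic in $\Lang^+$ that includes $\Lambda$.

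We have $\Lambda^+\cap\Lang=\Lambda$: in a derivation from members of $\Lambda$, the finitely many new variables can be replaced by distinct unused old ones. If $\Lambda$ contains TE, then so does $\Lambda^+$, since each instance in $\Lang^+$ is a renaming of one in $\Lang$. The same goes for T, D, 4 and 5.

\begin{defn}
The \df{instances} of $\forall x\psi$ are the formulas $\psi(y/x)$, for $y\in\Var^+$ of the type of $x$. A \df{theory} is a subset of $\Lang^+$ that includes $\Lambda^+$ and is closed under MP. An \df{$\omega$-theory} is a theory that contains each universal formula of which it contains all instances.

A \df{world} is a witness-bearing maximal consistent set. That is, it is a theory containing exactly one of $\chi,\neg\chi$ for each $\chi$, and containing some formula $\psi(y/x)\to\forall x\psi$ for each $\forall x\psi$.
\end{defn}

Theories are closed under tautological consequence, and every world is an $\omega$-theory. The next lemma contains the only construction of worlds in the proof.

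\begin{lem}[Separation]\label{lem:separation}
If $\Delta$ is an $\omega$-theory and $\varphi\notin\Delta$, then some world includes $\Delta$ and omits $\varphi$.
\end{lem}

\begin{proof}
List the universal formulas of $\Lang^+$ as $\forall x_n\psi_n$, $n\geq0$, and put $\varphi_0\coloneqq\varphi$. If some disjunction $\varphi_n\vee\psi_n(y/x_n)$ lies outside $\Delta$, let $\varphi_{n+1}$ be one. Otherwise let $\varphi_{n+1}\coloneqq\varphi_n$. Then no $\varphi_n$ is in $\Delta$, and each tautologically implies the next. Define
\[
u\coloneqq\{\chi\colon(\varphi_n\vee\chi)\in\Delta\text{ for some }n\}.
\]
This set includes $\Delta$. It is closed under MP, by taking the larger of two indices. It omits $\varphi$, since $\varphi_n\vee\varphi$ implies $\varphi_n$. So it is a consistent theory. We claim that for each $n$,
\begin{equation}\label{eq:alt}
\neg\psi_n(y/x_n)\in u\text{ for some }y,\qquad\text{or}\qquad\forall x_n\psi_n\in u.
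\end{equation}
If a disjunct $\psi_n(y/x_n)$ was added, then $\varphi_{n+1}\vee\neg\psi_n(y/x_n)$ is a tautology, and the first alternative holds. If none was added, rename $x_n$ so that it is not free in $\varphi_n$. Then $\Delta$ contains every instance of $\forall x_n(\varphi_n\vee\psi_n)$, and hence that formula itself. By (\ref{eq:dist}) it contains $\varphi_n\vee\forall x_n\psi_n$, and the second alternative holds.

Either alternative puts a formula $\psi_n(y/x_n)\to\forall x_n\psi_n$ in $u$. Finally, for any $\chi$, apply (\ref{eq:alt}) to $\forall x\chi$ with $x$ not free in $\chi$. This gives $\neg\chi\in u$ or, by UE, $\chi\in u$.
\end{proof}

\begin{lem}[$\omega$-Theories]\label{lem:theories}
The following are $\omega$-theories:
\begin{enumerate}
\item $\overline{\Gamma}\coloneqq\{\psi\in\Lang^+\colon\Gamma\vdash_{\Lambda^+}\psi\}$, for any $\Gamma\subseteq\Lang$;
\item $w^t\coloneqq\{\psi\in\Lang^+\colon K_t\psi\in w\}$, for any world $w$ and agent term $t$.
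\end{enumerate}
\end{lem}

\begin{proof}
Both are theories, the first by propositional logic and the second by KG and K. Suppose that the set in question contains all instances of $\forall x\psi$.

1. Choose $y\in\Var^+\setminus\Var$ of the type of $x$ and not in $\forall x\psi$. Then $(\gamma\to\psi(y/x))\in\Lambda^+$ for some conjunction $\gamma$ from $\Gamma$. As $y$ is not in $\gamma$, UG and renaming give $(\gamma\to\forall x\psi)\in\Lambda^+$.

2. Rename $x$ so that it is not in $t$. Then $w$ contains all instances of $\forall xK_t\psi$, and hence that formula itself. By BF, $K_t\forall x\psi\in w$.
\end{proof}

\subsubsection{Canonical Models}

\begin{defn}[\cite{LAR}]\label{def:canonical}
For a world $\Gamma^*$, put $[x]\coloneqq\{y\in\Var^+\colon(x=y)\in\Gamma^*\}$. The structure $M_{(\Lambda,\Gamma^*)}=(D,W,R,I)$ is given as follows, with variables ranging over $\Var^+$.
\begin{enumerate}
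\item $D_\agt$ and $D_\obj$ consist of the sets $[x]$ for $x$ of type $\agt$ and $\obj$, respectively.
\item $W$ consists of the worlds containing the same formulas $x=y$ as $\Gamma^*$.
\item $wR_\alpha u$ iff $w^x\subseteq u$ for all $x\in\alpha$.
\item $I(r,w)=\{([x_1],\dots,[x_n])\colon r(x_1,\dots,x_n)\in w\}$,\\
$I(f,w)=\{([x_1],\dots,[x_n],[y])\colon(f(x_1,\dots,x_n)=y)\in w\}$, and\\
$I(c,w)$ is the class $[y]$ with $(c=y)\in w$.
\end{enumerate}
These structures form the \df{canonical class} of $\Lambda$. The \df{canonical valuation} is $v(x)=[x]$.
\end{defn}

\subsubsection{Lemmas: Terms and Truth}

Assume in this subsection that $\Lambda$ contains TE. Fix $M=M_{(\Lambda,\Gamma^*)}$, with canonical valuation $v$.

By generalization and TE, $\Lambda^+$ is closed under substituting a term for an exposed variable. Apply this twice to DD and to PS, taking $x,y$ distinct and fresh. From DD we get $s\neq t$ for terms of different types. From PS we get, for terms of the same type,
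\begin{equation}\label{eq:leibniz}
s=t\to(\theta(s/z)\to\theta(t/z)),\qquad\text{for $z$ exposed in $\theta$.}
\end{equation}

\begin{lem}[Terms]\label{lem:terms}
$M$ is a model, and for every $w\in W$:
\begin{enumerate}
\item an atom is true at $w$ under $v$ iff it belongs to $w$;
\item for each agent term $t$, $R_{\ext{t}}(w)$ is the set of all worlds that include $w^t$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $s\sim t$ for $(s=t)\in w$. This relates only terms of the same type. It is reflexive by Id. It is symmetric and transitive by (\ref{eq:leibniz}), with $\theta$ of the forms $z=s$ and $s'=z$. By (\ref{eq:leibniz}) again,
\begin{itemize}
\item[$(*)$] membership in $w$ is unaffected when a term is replaced by a $\sim$-equivalent one anywhere in an atom, or as the leading subscript of a formula $K_t\psi$.
\end{itemize}
Every term $t$ is equivalent to a variable. Otherwise, for fresh $z$ of its type, $w$ would contain all instances of $\forall z(t\neq z)$, hence that formula, hence $t\neq t$ by TE. Since $w$ agrees with $\Gamma^*$ on identities between variables, the set $|t|\coloneqq\{y\in\Var^+\colon t\sim y\}$ is thus an element of $D$ of the type of $t$.

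The two domains are non-empty and disjoint. By $(*)$, the conditions defining $I$ do not depend on representatives. So $I(c,w)=|c|$, the relation $I(f,w)$ is the total function $([x_1],\dots,[x_n])\mapsto|f(x_1,\dots,x_n)|$, and $I(=,w)$ is identity. Hence $M$ is a model. Moreover $\ext{t}=|t|$, by induction on $t$: for $t=f(t_1,\dots,t_n)$, choose variables $x_i\sim t_i$, and then $\ext{t}=|f(x_1,\dots,x_n)|=|t|$ by $(*)$.

1. Choose variables $x_i\sim t_i$. Then $r(t_1,\dots,t_n)$ is true at $w$ iff $r(x_1,\dots,x_n)\in w$. By $(*)$, this holds iff $r(t_1,\dots,t_n)\in w$.

2. By $(*)$, $w^x=w^t$ for all $x\in|t|$. So $R_{|t|}(w)=\{u\in W\colon w^t\subseteq u\}$. It remains to see that every world including $w^t$ lies in $W$. If $(x\neq y)\in w$, then $(x\neq y)\in w^t$ by KNI. If $(x=y)\in w$, then PS turns the theorem $K_t(x=x)$ into $K_t(x=y)$, so $(x=y)\in w^t$.
\end{proof}

\begin{lem}[Truth]\label{lem:truth}
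For all $\varphi\in\Lang^+$ and $w\in W$, we have $M,w\vDash_v\varphi$ iff $\varphi\in w$.
\end{lem}

\begin{proof}
Use induction on the number of connectives, quantifiers and operators. Atoms are covered by Lemma \ref{lem:terms}(1), and the Boolean cases hold by maximal consistency.

By (\ref{eq:subst}), $\forall x\psi$ is true at $w$ iff all its instances are, since each element of $D$ is some $[y]$. By induction, this holds iff all its instances are in $w$. By UE and since $w$ is an $\omega$-theory, that holds iff $\forall x\psi\in w$.

By Lemma \ref{lem:terms}(2) and induction, $K_t\psi$ is true at $w$ iff $\psi$ belongs to every world including $w^t$. By Lemmas \ref{lem:separation} and \ref{lem:theories}(2), this holds iff $\psi\in w^t$, that is, iff $K_t\psi\in w$.
\end{proof}

\subsubsection{Canonical Class Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$1\Rightarrow2$: The canonical class consists of models by Lemma \ref{lem:terms}. Let $\Gamma\cup\{\varphi\}\subseteq\Lang$ with $\Gamma\nvdash_\Lambda\varphi$. As $\Lambda^+\cap\Lang=\Lambda$, we have $\varphi\notin\overline{\Gamma}$. Lemmas \ref{lem:separation} and \ref{lem:theories}(1) give a world $\Gamma^*$ that includes $\Gamma$ and omits $\varphi$. By Lemma \ref{lem:truth}, the world $\Gamma^*$ of $M_{(\Lambda,\Gamma^*)}$ satisfies $\Gamma$ but not $\varphi$ under the canonical valuation.

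$2\Rightarrow3$: Take the canonical class.

$3\Rightarrow1$: By Proposition \ref{prop:sound}, no model refutes an instance of TE. So every instance is in $\Lambda$.
\end{proof}

\subsection{Frame Properties}

\begin{proof}[Proof of Corollary \ref{cor:frames}]
A variable subscript selects the same relation at every world. Hence T, D, 4 and 5 are valid on their frames for the usual propositional reasons, and soundness follows as in Proposition \ref{prop:sound}.

For completeness it suffices, by Theorem \ref{thm:main}, to check the canonical frames. There $wR_{[x]}u$ iff $w^x\subseteq u$. Schema T gives $w^x\subseteq w$, which is reflexivity. Schema D and Lemma \ref{lem:truth} make $K_x\bot$ false everywhere, which is seriality. Now let $wR_{[x]}u$. Schema 4 gives $w^x\subseteq u^x$, so $R_{[x]}(u)\subseteq R_{[x]}(w)$, which is transitivity. Schema 5 gives $u^x\subseteq w^x$, so $R_{[x]}(w)\subseteq R_{[x]}(u)$, which is the Euclidean property.
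\end{proof}

\subsection{The Need for Term Elimination}

\begin{proof}[Proof of Proposition \ref{prop:need}]
In each case we give a translation that sends theorems to valid formulas. Both translations commute with connectives, quantifiers and substitution of variables for variables, and neither creates free variables.

1. Replace by $\top$ every identity atom whose right-hand side is not a variable. An instance of Id becomes $\top$ or has the form $y=y$. An instance of $\exists$Id becomes $\top\to\exists y\top$. Every other axiom, and every application of a rule, becomes one of the same kind. So all theorems of $\mathsf{K}$ have valid translations. But $x=t\to t=x$ becomes $\top\to t=x$, which is not valid.

2. Replace by $\top$ every subformula $K_s\psi$ in which $s$ is not a variable. For such $s$, the axioms K, BF and KNI and the conclusions of KG become trivially valid. Every other axiom and rule application becomes one of the same kind. This includes the admitted instances of TE, as they alter no subscript. But $x=t\to(K_t\bot\to K_x\bot)$ becomes $x=t\to(\top\to K_x\bot)$. This fails at any world where $x$ and $t$ denote the same agent and that agent has a successor.
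\end{proof}

\end{document}
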